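# Disorder-induced cutoff at criticality for mean-field spins in a random field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collet, Dai Pra and Sartori showed that, in a non-reversible mean-field spin system with a two-valued random field, critical fluctuations grow linearly on the time scale $N^{1/4}$. We show that this is the initial part of a nonlinear relaxation, and we follow that relaxation to equilibrium. The field may have any symmetric law with all exponential moments. We obtain a random ODE on the time scale $N^{1/3}$ ($N^{2/5}$ at the tricritical point) and identify the stationary fluctuations. At a continuous phase transition we prove total variation cutoff with an explicit Gaussian profile, at a sample-dependent time of order $N^{1/3}\log N$ (respectively $N^{2/5}\log N$). The results also cover Glauber dynamics for the random field Curie–Weiss model.

## 1. Model and results

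### 1.1 The model

Let $h,h_1,h_2,\dots$ be i.i.d., symmetric and not a.s. zero, with $Ee^{r|h|}<\infty$ for all $r$. Fix $\beta,\gamma>0$ and put
$$\theta=\tanh\beta,\qquad a=2\cosh\beta,\qquad g(x)=\tanh(\gamma x).$$
Let $c\in C^2(\mathbb R)$ satisfy $\inf c>0$ and $|c'|+|c''|\le Cc$. Write $g_j(x)=g(x+h_j)$, $c_j(x)=c(x+h_j)$ and $\bar z=N^{-1}\sum_jz_j$.

Given the field, $X=(\sigma,\omega)\in\{\pm1\}^{2N}$ is the Markov chain in which, with $m=\bar\sigma$,
$$\sigma_j\text{ flips at rate }\tfrac a2(1-\theta\sigma_j\omega_j),\qquad \omega_j\text{ flips at rate }\tfrac12c_j(m)\bigl(1-\omega_jg_j(m)\bigr).\tag{1}$$
For $c(x)=2\cosh\gamma x$ the rates are $e^{-\beta\sigma_j\omega_j}$ and $e^{-\gamma\omega_j(m+h_j)}$. With $h=\pm h_0$ this is the model of [CDS].

We also allow $\beta=\infty$. This means $\sigma\equiv\omega$, $\theta=1$ and $1/a=0$, and the separate equations for $\sigma$ and $\sigma\omega$ below are dropped. The chain is then Glauber dynamics for the random field Curie–Weiss model; $c\equiv1$ gives heat-bath dynamics.

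Let $L$, $P_t$ and $\pi_N$ be the generator, semigroup and stationary law, and let
$$d_N(t)=\max_X\|P_t(X,\cdot)-\pi_N\|_{\rm TV}.$$
Put $\Gamma(x)=\theta Eg(x+h)$ and $\Gamma_N(x)=\frac\theta N\sum_jg_j(x)$. **We always assume criticality: $\Gamma'(0)=1$.** Since $\Gamma$ is odd, bounded and analytic,
$$\Gamma(x)=x-bx^p+O(x^{p+2})\qquad\text{for some odd }p\ge3\text{ and }b\ne0.$$
For the results on equilibrium we also assume that $0$ is the only macroscopic equilibrium:
$$\Gamma(x)<x\quad\text{for all }x>0.\tag{G}$$
This implies $b>0$.

### 1.2 Previous results

* Collet, Dai Pra and Sartori [CDS, Theorem 4.3] treat $h=\pm h_0$. They prove that $N^{1/4}m(N^{1/4}t)$ converges to a line with Gaussian slope, and that the non-critical directions collapse. They name non-self-adjointness as the obstacle to general fields.
* Collet and Dai Pra [CD] prove the same result for $\beta=\infty$ and fields of finite support.
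* Collet and Kraaij [CK] prove path-space moderate deviation principles for $\beta=\infty$ and $h=\pm h_0$. These exhibit the cubic and quintic drifts. They require spatial scales much larger than $(N^{-1}\log\log N)^{1/(2p)}$, $p=3,5$, where fluctuations of the field are negligible.
* Amaro de Matos and Perez [AP] determine the disorder-dominated static critical fluctuations for $\beta=\infty$. For $\beta<\infty$ no formula for $\pi_N$ is available.
* Without disorder, the critical Curie–Weiss model mixes in continuous time of order $N^{1/2}$ [LLP] and has no cutoff [DLP].

Cutoff is also known for small random perturbations of a fixed finite-dimensional system with a linearly stable equilibrium [BJ, BBL]. Those results do not apply at criticality. I know of no earlier determination of the critical mixing time of (1), even in order of magnitude and even for $\beta=\infty$.

### 1.3 New results

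Let $q=\theta(a+cg^2)/(a+c)$, with $q=1$ if $\beta=\infty$. Define
$$\tau=\frac1a+\theta E\frac{g'(h)}{c(h)},\qquad D=\frac2{\tau^2}\left[\frac{1-\theta Eq(h)}a+\theta^2E\frac{1-g(h)^2}{c(h)}\right],$$
$$\epsilon=N^{-1/(2p)},\qquad \zeta=\Gamma_N(0).$$
Then $\sqrt N\zeta\Rightarrow\mathscr H$, a centred Gaussian variable of variance $\theta^2Eg(h)^2$.

Let $\mu_x$ be the stationary law of (1) with $m$ frozen at $x$. It is a product law under which $\omega_j,\sigma_j,\sigma_j\omega_j$ have means $g_j(x),\theta g_j(x),q(x+h_j)$.

Label the sites so that $h_1\le\dots\le h_N$, and write $\mathbf h=(h_j)$. Functions and products of vectors are taken componentwise. Set
$$\|z\|=\max_k\Bigl|\frac1N\sum_{j\le k}z_j\Bigr|,$$
$$\mathcal R=\|\omega-g(m+\mathbf h)\|+\|\sigma-\theta g(m+\mathbf h)\|+\|\sigma\omega-q(m+\mathbf h)\|.$$
Thus $\mathcal R$ measures all the non-critical directions.

Section 2 defines sets $\mathcal E_N$ of fields with $P(\mathcal E_N)\to1$. The theorems hold along **every** sequence of fields in $\mathcal E_N$. Limits involving $\mathscr H$ are taken under the law that includes the randomness of the field.

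**Theorem 1 (nonlinear critical dynamics).** Start from $\mu_0$, and let $\tau\dot y_N=\zeta-by_N^p$ with $y_N(0)=0$. Fix $R,\delta>0$. With probability tending to one,
$$|m(t)-y_N(t)|\le N^{-1/2+\delta}(1+\sqrt t+\epsilon t),\qquad \mathcal R(t)\le N^{-1/2+\delta}$$
for all $t\le R\epsilon^{1-p}$ such that $\sup_{[0,t]}|y_N|\le R\epsilon$.

Rescaling gives
$$N^{1/(2p)}m\bigl(N^{(p-1)/(2p)}t\bigr)\Rightarrow y(t),\qquad \tau\dot y=\mathscr H-by^p,\quad y(0)=0.$$
If $b<0$, this holds up to the time when $|y|$ reaches any fixed level. Rescaling also gives
$$N^{1/2-\alpha}m(N^\alpha t)\Rightarrow\mathscr Ht/\tau\qquad\text{for every }0<\alpha<\tfrac{p-1}{2p}.$$
The limits in [CDS] and [CD] are the case $\alpha=1/4$.

Under (G), define
$$x_N=(\zeta/b)^{1/p},\qquad \lambda=\frac{pb\,x_N^{p-1}}\tau,\qquad \Delta=\sqrt{\frac D{2N\lambda}},\qquad T_N=\log\frac{K_p|x_N|}\Delta,$$
where
$$\log K_p=\frac\pi{\sin(\pi/p)}+\int_0^1\Bigl(\frac p{1-z^p}-\frac1{1-z}\Bigr)dz.$$
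For example, $K_3=\sqrt3\,e^{5\pi/(2\sqrt3)}$.

**Theorem 2 (equilibrium).** Assume (G). For large $N$, $\Gamma_N$ has a unique fixed point $x_*$, and $x_*/x_N\to1$. For the stationary chain, $(m(s/\lambda)-x_*)/\Delta$ converges in law, as a process, to the stationary solution of $dU=-U\,ds+\sqrt2\,dW$. In particular, $N^{1/(2p)}m\Rightarrow(\mathscr H/b)^{1/p}$ in equilibrium.

For $\beta=\infty$, the last assertion goes back to [AP].

**Theorem 3 (cutoff and its profile).** Assume (G). Let $\Phi$ be the standard normal distribution function. For every $u\in\mathbb R$,
$$d_N\Bigl(\frac{T_N+u}\lambda\Bigr)\longrightarrow2\Phi\bigl(e^{-u}/2\bigr)-1.$$
Consequently, the mixing time at any fixed threshold in $(0,1)$ satisfies
$$\frac{t_{\rm mix}}{N^{(p-1)/(2p)}\log N}\Longrightarrow\frac{(p-1)\,\tau}{4p^2\,b^{1/p}\,|\mathscr H|^{(p-1)/p}}.$$

Thus, for the Curie–Weiss model with $p=3$, a random field shortens critical mixing from $N^{1/2}$ to $N^{1/3}\log N$ and creates cutoff.

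### 1.4 Examples

*The field of [CDS].* Let $h=\pm h_0$, $k=\cosh2\gamma h_0$ and $z=2\gamma x$. Criticality means $2\gamma\theta=1+k$, and then
$$x-\Gamma(x)=\frac1{2\gamma(\cosh z+k)}\sum_{n\ge1}\frac{(2n-k)z^{2n+1}}{(2n+1)!}.$$

* For $k<2$, (G) holds with $p=3$ and $b=2\gamma^2(2-k)/(3+3k)$.
* At the tricritical point $k=2$, (G) holds with $p=5$ and $b=4\gamma^4/45$.
* For $k>2$, we have $p=3$ and $b<0$. Theorem 1 applies, but mixing is slower (Remark 9).

*Gaussian fields.* Let $\varphi$ be the density of $h$. Then $\Gamma'=\theta g'*\varphi$ is a convolution of even unimodal functions, so it is even and unimodal. It is also analytic and non-constant, which gives (G). Moreover $\Gamma'''(0)=-\theta\int g''\varphi'<0$, so $p=3$.

## 2. Conventions and two deterministic lemmas

Note that $\epsilon^p=N^{-1/2}$. By the moment assumption there are deterministic $\Lambda=N^{o(1)}$ with $\Lambda\ge\log^2N$ and $P(\max_j|h_j|\le\log\Lambda)\to1$. Let $\mathcal E_N$ be the set of fields such that:

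* **(E1)** all $h_j$ lie in $I=[-\log\Lambda,\log\Lambda]$, and $\Lambda^{-1}\le\sqrt N|\zeta|\le\Lambda$;
* **(E2)** $\|\Gamma_N-\Gamma\|_{C^1[-2,2]}\le\Lambda\epsilon^p$;
* **(E3)** the empirical means of $c$, $g'/c$, $(1-g^2)/c$ and $q$ over the $h_j$ are within $\Lambda\epsilon^p$ of their expectations.

The central limit theorem and Chebyshev's inequality give $P(\mathcal E_N)\to1$. For (E2), also use $\sup|F|\le|F(0)|+\int_{-2}^2|F'|$. From now on the field lies in $\mathcal E_N$.

Write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le\Lambda^CB$ for large $N$. Here $C$ is deterministic and independent of $N$, time, site and field. In particular $O_\prec(\epsilon)=o(1)$. The functions $c,1/c,g,q$ and their first two derivatives are $\prec1$ on $I+[-2,2]$.

Put $f(x)=\Gamma_N(x)-x$. By (E1) and (E2),
$$f(0)=\zeta,\qquad f'(x)=-pbx^{p-1}+O_\prec(\epsilon^p),\qquad f(x)\prec\epsilon^p\qquad\text{for }x\prec\epsilon.\tag{2}$$

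We use Bernstein's inequality for martingales [vdG, Lemma 2.1]. If $M_0=0$ and the jumps of $M$ are at most $J$ in absolute value, then
$$P\bigl(\exists t:|M_t|\ge y,\ \langle M\rangle_t\le V\bigr)\le2e^{-y^2/(2V+2Jy)}.\tag{3}$$
For $y=\Lambda(\sqrt V+J)$ the bound is at most $2e^{-\Lambda/2}$. We write *w.h.p.* for "outside an event of probability smaller than every power of $1/N$". Union bounds over polynomially many events preserve this property.

Summation by parts gives
$$\|\psi(\mathbf h)z\|\prec\|\psi\|_{C^1(I)}\|z\|.\tag{4}$$
For a path $B$ on a time interval, let $\operatorname{inc}(B)=\sup_{|t-s|\le1}\|B(t)-B(s)\|$.

**Lemma 4.** Suppose $dz=-k(t,\mathbf h)z\,dt+dB$ on $[t_0,t_1]$, where $B$ is càdlàg of finite variation, $k\ge k_0$ for a constant $k_0>0$, and $\|k(t,\cdot)\|_{C^1(I)}\prec1$. Then
$$\|z(t)\|\prec e^{-k_0(t-t_0)/2}\|z(t_0)\|+\operatorname{inc}(B).$$
The same holds for scalar equations.

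*Proof.* Fix $t$ and put $F_s=\exp(-\int_s^tk(r,\cdot)\,dr)$. Both $F_s$ and $\dot F_s=k(s,\cdot)F_s$ have $C^1(I)$ norm $\prec e^{-k_0(t-s)/2}$. We have $z(t)=F_{t_0}z(t_0)+\int_{t_0}^tF_s\,dB(s)$. On an interval $(s_1,s_2]$ of length at most one, the integral equals
$$F_{s_2}\bigl(B(s_2)-B(s_1)\bigr)-\int_{s_1}^{s_2}\dot F_s\bigl(B(s)-B(s_1)\bigr)ds.$$
Apply (4) and sum the resulting geometric series. ∎

The next lemma replaces spectral analysis of the linearized generator.

**Lemma 5.** Let $v_0,\dots,v_N$ be Lipschitz on $[t_0,t_1]$. Suppose that, almost everywhere,
$$|\dot v_j-\alpha_j(t)(v_0-v_j)|\le\eta\quad(j\ge1),\qquad \operatorname{dist}\Bigl(v_0+a^{-1}\dot v_0,\bigl[\min_{j\ge1}v_j,\max_{j\ge1}v_j\bigr]\Bigr)\le\eta,$$
where $\alpha\le\alpha_j\prec1$ for a constant $\alpha>0$. Then $\operatorname{osc}=\max_{i,j\ge0}(v_i-v_j)$ satisfies
$$\operatorname{osc}(t)\prec e^{-\alpha(t-t_0)}\operatorname{osc}(t_0)+\eta.$$

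*Proof.* Let $\beta<\infty$. If $v_i$ is maximal, then $\dot v_i\le\alpha(v_0-v_i)+C\eta$. This follows from the first hypothesis when $i\ge1$, and from the second when $i=0$. Likewise, a minimal $v_j$ satisfies $\dot v_j\ge\alpha(v_0-v_j)-C\eta$. Subtracting gives $\frac d{dt}\operatorname{osc}\le-\alpha\operatorname{osc}+2C\eta$ almost everywhere.

If $\beta=\infty$, replace $v_0$ by the nearest point of $[\min_{j\ge1}v_j,\max_{j\ge1}v_j]$. This multiplies $\eta$ by $O_\prec(1)$, and the same argument applies using only indices $i,j\ge1$. ∎

## 3. Reduction to one slow variable

We consider two kinds of initial law.

* **(P)** The law is $\mu_{x_0}$ with $|x_0|\le1$. Put $\ell=0$.
* **(A)** The law is arbitrary. Put $x_0=0$ and $\ell=\Lambda$.

In case (A), a waiting time $\ell$ makes the initial terms in Lemmas 4 and 5 negligible. In case (P), these terms will be small from the start.

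The following equations define vector martingales, which are functionals of the path of $X$:
$$\begin{aligned}d\omega_j&=c_j(m)(g_j(m)-\omega_j)\,dt+dM^\omega_j,\\ d\sigma_j&=a(\theta\omega_j-\sigma_j)\,dt+dM^\sigma_j,\\ d(\sigma_j\omega_j)&=\bigl[a\theta+c_j(m)g_j(m)\sigma_j-(a+c_j(m))\sigma_j\omega_j\bigr]dt+dM_j^{\sigma\omega}.\end{aligned}\tag{5}$$
Their partial sums over $j\le k$ have jumps at most $2$ and bracket rate $\prec N$. By (3) and a union bound, w.h.p. all three have $\operatorname{inc}\prec\epsilon^p$ on $[0,N]$. In case (P), Hoeffding's inequality shows that w.h.p. the vectors $\omega,\sigma,\sigma\omega$ start within $O_\prec(\epsilon^p)$ of their means in $\|\cdot\|$. We work on these events.

Define $\rho_j$ and $v_j$ by
$$\dot\rho_j=c_j(m)(g_j(m)-\rho_j),\qquad \rho_j(0)=g_j(x_0),\qquad v_j=g_j^{-1}(\rho_j)\qquad(j\ge1).$$
Then
$$\dot v_j=\alpha_j(m,v_j)(m-v_j),\qquad \alpha_j(x,v)=\frac{c_j(x)}{g_j'(v)}\int_0^1g_j'(v+r(x-v))\,dr.\tag{6}$$
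So $v_j$ stays in the convex hull of $x_0$ and the past values of $m$. Since $|g''|\le2\gamma g'$, on $[-1,1]^2$ we have $\alpha_j\ge\alpha:=e^{-4\gamma}\inf c$ and $\alpha_j+|\nabla\alpha_j|\prec1$.

Define $v_0$ by
$$v_0+a^{-1}\dot v_0=\theta\bar\rho,\qquad v_0(0)=\Gamma_N(x_0).\tag{7}$$
With $\xi=\omega-\rho$,
$$d\xi=-c(m+\mathbf h)\xi\,dt+dM^\omega,\qquad d(m-v_0)=a\bigl(\theta\bar\xi-(m-v_0)\bigr)dt+d\overline{M^\sigma}.\tag{8}$$
For $\beta=\infty$ the second equation is replaced by $m-v_0=\bar\xi$. Two applications of Lemma 4 give
$$\|\xi\|+|m-v_0|\prec\epsilon^p\qquad\text{on }[2\ell,N].\tag{9}$$

**Proposition 6.** Suppose $|m|+\max_{j\ge1}|v_j|\prec\epsilon$ on $[t_0,t_1]\subset[2\ell,N]$, with $t_0=0$ in case (P). Then
$$\max_j|v_j-m|+\mathcal R\prec\epsilon^p\qquad\text{on }[t_0+3\ell,t_1].$$

*Proof.* The number $\theta\bar\rho$ lies between $\Gamma_N(\min_{j\ge1}v_j)$ and $\Gamma_N(\max_{j\ge1}v_j)$. By (2), (6), (7) and (9), Lemma 5 applies with $\eta\prec\epsilon^p$. In case (P), $\operatorname{osc}(0)=|f(x_0)|\prec\epsilon^p$. Hence $\max_j|v_j-m|\prec\epsilon^p$ from time $t_0+\ell$ on.

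Together with (9), this gives $\|\omega-g(m+\mathbf h)\|\prec\epsilon^p$. It also gives $\dot v_j\prec\epsilon^p$ for $j\ge1$, and therefore $\operatorname{inc}(m)\prec\epsilon^p$.

Abbreviate $g(m+\mathbf h)$ to $g$, and similarly for $c$ and $q$. By (5),
$$\begin{aligned}d(\sigma-\theta g)&=-a(\sigma-\theta g)\,dt+\bigl[a\theta(\omega-g)\,dt+dM^\sigma-\theta\,dg\bigr],\\ d(\sigma\omega-q)&=-(a+c)(\sigma\omega-q)\,dt+\bigl[cg(\sigma-\theta g)\,dt+dM^{\sigma\omega}-dq\bigr].\end{aligned}$$
Apply Lemma 4 to these equations in turn. In each, the bracketed term has $\operatorname{inc}\prec\epsilon^p$. ∎

For a reference point $x\prec\epsilon$, define the slow variable
$$Y=x+\frac1\tau\left[\frac{m-x}a+\frac\theta N\sum_j\frac{\omega_j-g_j(x)}{c_j(x)}\right].\tag{10}$$
Its martingale part $M^Y$ always has jumps $\prec1/N$ and bracket rate $\prec1/N$.

**Proposition 7.** At configurations with $m\prec\epsilon$ and $\mathcal R\prec\epsilon^p$,
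$$Y-m\prec\epsilon|Y-x|+\epsilon^p,\tag{11}$$
$$\tau LY=f(x)-b(Y^p-x^p)+O_\prec\bigl(\epsilon^p|Y-x|+\epsilon^{2p-1}\bigr),\tag{12}$$
$$\tfrac d{dt}\langle M^Y\rangle=(D+o(1))/N.\tag{13}$$

*Proof.* By (4), replacing $\omega_j$ by $g_j(m)$ in (10) costs $O_\prec(\epsilon^p)$. Taylor's formula, (E3) and the definition of $\tau$ then give
$$Y-x=(1+O_\prec(\epsilon))(m-x)+O_\prec(\epsilon^p).$$
This proves (11).

From (5) we have the exact identity
$$\tau LY=f(m)+\frac\theta N\sum_j\Bigl(\frac{c_j(m)}{c_j(x)}-1\Bigr)(g_j(m)-\omega_j).$$
By (4), the last term is $O_\prec(\epsilon^p|m-x|)$. By (2),
$$f(m)=f(x)-b(m^p-x^p)+O_\prec(\epsilon^p|m-x|).$$
Since $m^p-Y^p\prec\epsilon^{p-1}|m-Y|$, (12) follows from (11).

Finally,
$$N\tau^2\tfrac d{dt}\langle M^Y\rangle=\frac2a(1-\theta\,\overline{\sigma\omega})+\frac{2\theta^2}N\sum_j\frac{c_j(m)(1-\omega_jg_j(m))}{c_j(x)^2}.$$
The bound on $\mathcal R$, (4) and (E3) give (13). ∎

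**Proof of Theorem 1.** Take $x=x_0=0$. Work on the time interval of the theorem, up to and including the first time at which $|m|>(R+1)\epsilon$. On this interval $|m|,|v_j|\le(R+2)\epsilon$ for $j\ge1$, so Propositions 6 and 7 apply.

We have $Y(0)\prec\epsilon^p$. By (3), w.h.p. $M^Y(t)\prec\epsilon^p(1+\sqrt t)$ for all $t\le N$. Therefore
$$Y(t)=\frac1\tau\int_0^t(\zeta-bY^p)\,ds+O_\prec\bigl(\epsilon^p(1+\sqrt t+\epsilon t)\bigr).$$
Both $Y$ and $y_N$ lie in $[-(R+3)\epsilon,(R+3)\epsilon]$, where the drift has Lipschitz constant $C_R\epsilon^{p-1}$. Since $t\le R\epsilon^{1-p}$, Gronwall's inequality gives
$$Y-y_N\prec\epsilon^p(1+\sqrt t+\epsilon t).$$

The Lipschitz bound also gives $y_N(t)\prec\epsilon^pt$. By (11), the displayed estimate then holds for $m-y_N$ as well. Its right side is $\prec\epsilon^2=o(\epsilon)$, so $|m|$ never exceeds $(R+1)\epsilon$ on the interval of the theorem. ∎

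## 4. Relaxation from an arbitrary state

Assume (G). We may suppose $\zeta>0$: reversing all spins and fields and replacing $c$ by $c(-\,\cdot)$ leaves the constants unchanged. Choose $b_0>0$ with $\Gamma(x)\le x-3b_0x^p$ on $[0,2]$. Since $\Gamma(2)>0$, we have $2^pb_0<1$.

The function $f$ has a zero, and all its zeros lie in $[-1,1]$. By (E2), any zero $x$ satisfies $3b_0|x|^p\le\Lambda\epsilon^p$. Then (2) gives $x^p-x_N^p\prec\epsilon^{p+1}$, so $x/x_N=1+O_\prec(\epsilon)$. In this range $f'<0$, so the zero $x_*$ is unique.

Put $\nu=\Delta/x_*$. Up to factors $\Lambda^{\pm C}$,
$$x_*\approx\epsilon,\qquad\lambda\approx\epsilon^{p-1},\qquad\Delta\approx\epsilon^{(p+1)/2},\qquad\nu\approx\epsilon^{(p-1)/2}.\tag{14}$$
In particular,
$$T_N=\log(K_p/\nu)+o(1)\sim\tfrac{p-1}{4p}\log N.$$

In case (P), assume $x_0\prec\epsilon$ and put $t_{\rm in}=0$. In case (A), put $t_{\rm in}=1/(\Lambda\lambda)$.

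**Lemma 8.** W.h.p., $|m|+\max_j|v_j|\prec\epsilon$ on $[t_{\rm in}/2,N]$.

*Proof.* Let $\eta\prec\epsilon^p$ be a positive deterministic bound for both (9) and (E2). Define $\phi_*\prec\epsilon$ by $b_0\phi_*^p=2\eta$. Fix $0<k<b_0\min(\alpha/2,a)$, and let
$$\dot\phi=-k(\phi^p-\phi_*^p),\qquad\psi=\phi-b_0\phi^p.$$
Take $\phi(2\ell)=2$ in case (A), and $\phi(0)=2(|x_0|+\phi_*)$ in case (P). Then $\phi_*<\phi\le2$ and $\dot\psi\ge\dot\phi\ge-k\phi^p$.

At time $2\ell$ we have $v_0<\psi$ and $v_j<\phi$ for all $j\ge1$. Consider the first time at which one of these inequalities fails, and take left derivatives there.

* If $v_j=\phi$ for some $j\ge1$, then $m-v_j\le\psi+\eta-\phi\le-b_0\phi^p/2$. By (6), $\dot v_j<\dot\phi$, a contradiction.
* If $v_0=\psi$, then $\theta\bar\rho\le\Gamma_N(\phi)\le\psi-b_0\phi^p$. For $\beta=\infty$ this contradicts (7). For $\beta<\infty$ it gives $\dot v_0\le-ab_0\phi^p<\dot\psi$, again a contradiction.

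The lower bounds are proved in the same way, so $|m|,|v_j|\le\phi$ on $[2\ell,N]$. This settles case (P).

In case (A), $\dot\phi\le-k(\phi-\phi_*)^p$ gives $\phi(t)\le\phi_*+C(t-2\ell)^{-1/(p-1)}$. Now use (14). ∎

**Remark 9.** Some condition like (G) is necessary. Suppose $\Gamma(x)>x$ for some $x>0$, and start from $\mu_1$. The same argument, using only (6), (7), (9) and (E2), preserves the inequalities $v_j>x$ and $v_0>(x+\Gamma(x))/2$. Hence $m>0$ on $[0,N]$ w.h.p. Starting from $\mu_{-1}$ gives $m<0$ instead. Thus $\liminf d_N(N)\ge1/2$.

### The slow equation

From now on $Y$ is defined with $x=x_*$. By Lemma 8, Propositions 6 and 7 hold on $[t_{\rm in},N]$. Use the slow time $s=\lambda t$, and put $s_0=\lambda t_{\rm in}=o(1)$. Define
$$w=Y/x_*-1,\qquad Z=w/\nu=(Y-x_*)/\Delta,\qquad G(w)=\frac{(1+w)^p-1}p.$$
By (14), $\nu\prec\epsilon$ and $\epsilon^{p-1}\prec\epsilon\nu$. So (12) becomes
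$$dw=\bigl[-G(w)+O_\prec(\epsilon|w|+\epsilon\nu)\bigr]ds+\nu\,dB,\qquad w\prec1.\tag{15}$$
Here $B(s)=M^Y(s/\lambda)/\Delta$. Its jumps are $o(1)$, and its bracket rate is always $\prec1$. By (13), w.h.p. this rate is $2+o(1)$ on $[s_0,\log N]$.

Let
$$U(s)=\int_{s_0}^se^{-(s-r)}dB(r).$$
By (3) and Lemma 4, w.h.p. $U\prec1$ on $[s_0,\log N]$.

Suppose $s_N\to\infty$ and $s_N\le\frac12\log N$. Then
$$U(s_N+\cdot)\Rightarrow\text{the stationary Ornstein–Uhlenbeck process of Theorem 2}.\tag{16}$$
To see this, apply the martingale central limit theorem [EK, Theorem 7.1.4] to $B$ on $[s_N-R,s_N+R]$, and let $R\to\infty$. The term $e^{-R}U(s_N-R)$ is negligible because the integral defining $U(s_N-R)$ has bracket at most $1+o(1)$ w.h.p.

The same argument works after conditioning on events determined at time $s_0$ whose probabilities are bounded below. Hence the limit (16) is asymptotically independent of any bounded variable determined at time $s_0$.

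We linearize the drift by the change of variable
$$\Psi(w)=w\exp\int_0^w\Bigl(\frac1{G(z)}-\frac1z\Bigr)dz.$$
Since $G(w)/w$ is a strictly positive polynomial of degree at least $2$, equal to $1$ at $0$, the function $\Psi$ is smooth, increasing and bounded. It satisfies
$$\Psi'G=\Psi,\qquad\Psi'(0)=1,\qquad\Psi'\le C,\qquad|w|\Psi'(w)\le C|\Psi(w)|.$$
The definition of $\Psi$ and the identity $\int_0^\infty p(1+z^p)^{-1}dz=\pi/\sin(\pi/p)$ give $\Psi(-\infty)=-K_p$. The coefficients of $G$ are nonnegative, so $G(z)\ge|G(-z)|$ for $z>0$. Therefore, for $w>0$,
$$\log\frac{\Psi(w)}{|\Psi(-w)|}=\int_0^w\Bigl(\frac1{G(z)}+\frac1{G(-z)}\Bigr)dz\le0.$$
Thus $|\Psi|\le K_p$.

**Proposition 10.** Let $A=\Psi(w(s_0))/K_p\in[-1,1]$, and fix $u_0\in\mathbb R$. W.h.p., uniformly in $u_0\le u\le\log N-T_N$,
$$Z(T_N+u)=Ae^{-u}+U(T_N+u)+o(1).$$

*Proof.* Put $y=w-\nu U$. Since $G'(z)-1\prec|z|$ for $z\prec1$, we have
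$$G(y+\nu U)-G(y)-\nu U\prec\nu(|y|+\nu).$$
So (15) gives $\dot y=-G(y)+O_\prec(\epsilon|y|+\epsilon\nu)$, and hence
$$\tfrac d{ds}\Psi(y)=-(1+O_\prec(\epsilon))\Psi(y)+O_\prec(\epsilon\nu).$$
Variation of constants yields, uniformly on $[s_0,\log N]$,
$$\Psi(y(s))=(1+o(1))K_pAe^{-s}+o(\nu).$$
At $s=T_N+u$ the right side is $\nu(Ae^{-u}+o(1))$. Invert $\Psi$ near zero. ∎

**Proof of Theorem 2.** The claims about $x_*$ were proved above. Start from $\pi_N$, which falls under case (A). Apply Proposition 10 and (16) at slow times $2T_N+s$. The term $Ae^{-T_N-s}$ tends to zero. By (11) and (14), $m-Y\prec\epsilon\Delta+\epsilon^p=o(\Delta)$. Stationarity gives the process limit. The last assertion follows from $\Delta=o(x_*)$ and $\sqrt N\zeta\Rightarrow\mathscr H$. ∎

## 5. Proof of Theorem 3

Write $\Theta(x)=2\Phi(x/2)-1$. This is the total variation distance between unit-variance Gaussians whose means differ by $x\ge0$.

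### 5.1 Lower bound

Start from $\mu_{x_0}$ with $x_0=-\Lambda x_*$. Then $w(0)\to-\infty$ and $A\to-1$ in probability. By Proposition 10 and (16), $Z(T_N+u)$ is asymptotically $\mathcal N(-e^{-u},1)$. Under $\pi_N$, $Z$ is asymptotically $\mathcal N(0,1)$. The event $\{Z\le-e^{-u}/2\}$ gives
$$\liminf d_N\bigl((T_N+u)/\lambda\bigr)\ge\Theta(e^{-u}).$$

For the upper bound we must show that the rest of the configuration carries no further information. We use coupling by change of measure, an idea developed for diffusions in [ATW].

### 5.2 Driven copies

A *copy with input* $\iota$ evolves by (1), with $m$ in the rates replaced by a predictable process $\iota_t\in[-2,2]$. Current values used as inputs are understood as left limits.

Let $\mathrm{Ent}$ be the relative entropy of its path law with respect to the true chain with the same initial law. If $m$ denotes the magnetization of this copy, then
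$$\mathrm{Ent}\le CN\,E\int(\iota_t-m_t)^2dt.\tag{17}$$
Indeed, Girsanov's formula for jump processes bounds $\mathrm{Ent}$ by
$$E\int\sum_j\bigl[r_j\log(r_j/r_j^0)-r_j+r_j^0\bigr]dt,$$
where $r_j$ and $r_j^0$ are the driven and true flip rates of $\omega_j$. If $\iota$ depends on extra randomness, condition on the copy's own past and use convexity in $r_j$. The functions $r^\pm=\frac12c(1\pm g)$ have bounded logarithmic derivatives, so each summand is at most $Cc(h_j)(\iota-m)^2$. Now (E3) gives (17).

By Pinsker's inequality, the total variation distance between the two path laws is at most $\sqrt{\mathrm{Ent}/2}$.

Couple two copies $X,\tilde X$ with inputs $\iota,\tilde\iota$ as follows.

* At rate $a$, both copies reset $\sigma_j$ to their own $\omega_j$ times a common random sign of mean $\theta$.
* For each site and each sign $\pm$, take a common unit Poisson process on $\mathbb R_+^2$. A point $(t,y)$ sets $\omega_j$ to $\pm1$ if $y\le r^\pm(\iota_t+h_j)$. The same rule, with $\tilde\iota$, applies to $\tilde\omega_j$.

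For any quantity $F$, write $\partial F=\tilde F-F$. Let $n^\omega,n^\sigma$ be the fractions of sites where the respective spins disagree, and let $n=n^\omega+n^\sigma$.

At each site, common resets of $\omega_j$ occur at rate at least some constant $k_0>0$. Resets of only one copy occur at rate $\prec|\partial\iota|$. This gives two facts.

* **(C1)** The drift of $n^\omega$ is at most $-k_0n^\omega+O_\prec(|\partial\iota|)$. The drift of $n^\sigma$ is $a(n^\omega-n^\sigma)$. By (3), w.h.p. their martingale parts have $\operatorname{inc}\prec\epsilon^p$.
* **(C2)** The total jump rate of $(\partial\sigma,\partial\omega)$ is $\prec N(n+|\partial\iota|)$. By (3), w.h.p. the following holds on any given interval within $[0,N]$: if $n+|\partial\iota|\prec\epsilon^2$ there, the martingale parts of $\partial\sigma$ and $\partial\omega$ have $\operatorname{inc}\prec\epsilon^{p+1}$.

**Lemma 11.** If two configurations satisfy
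$$n\prec\epsilon^2,\qquad|\partial m|+\|\partial\omega\|\prec\epsilon^{p+1},\tag{18}$$
then $\|P_{2\Lambda}(X,\cdot)-P_{2\Lambda}(\tilde X,\cdot)\|_{\rm TV}=o(1)$, uniformly.

*Proof.* Give both copies the input $m$, the magnetization of the first. The first copy is then the true chain. A site where both spins agree continues to agree. W.h.p. all $\omega$-spins agree by time $\Lambda$, and all $\sigma$-spins by time $2\Lambda$.

The drift of $\partial\omega$ is $-c(m+\mathbf h)\partial\omega$, and that of $\partial m$ is $a(\theta\,\overline{\partial\omega}-\partial m)$. By (C2) and Lemma 4, w.h.p. $\partial m\prec\epsilon^{p+1}$ on $[0,2\Lambda]$. So (17) bounds the entropy of the second copy by
$$O_\prec(N\epsilon^{2p+2})=O_\prec(\epsilon^2)=o(1).$$
The coupling inequality and Pinsker's inequality finish the proof. ∎

### 5.3 Upper bound

Fix $u\in\mathbb R$ and $\delta\in(0,1)$. Put
$$t_2=(T_N+u)/\lambda,\qquad t_3=t_2+5\delta/\lambda.$$
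Let $X$ start from a configuration attaining $d_N(t_3)$, and let $\tilde X$ start from $\pi_N$. By passing to subsequences, we may assume that the variable $A$ of Proposition 10, for $X$, converges in law.

**Step 1: approximate matching of the slow variables.** At time $t_2$, $Z$ converges in law to $Ae^{-u}+\mathcal N$, where $\mathcal N$ is standard normal and independent of $A\in[-1,1]$. Also $\tilde Z\Rightarrow\mathcal N$. By convexity, the laws of $Ae^{-u}+\mathcal N+2\delta$ and $\mathcal N$ are at total variation distance at most $\Theta(e^{-u}+2\delta)$.

Take a maximal coupling of these limits and use Skorokhod's representation. This couples the two paths on $[0,t_2]$ so that the event
$$\mathcal A=\{\partial Z\in[\delta,3\delta]\text{ at time }t_2\}$$
has probability at least $1-\Theta(e^{-u}+2\delta)-o(1)$.

**Step 2: a small control.** After $t_2$, use the coupling of §5.2 with inputs
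$$\iota=m,\qquad\tilde\iota=\tilde m-\kappa\mathbf 1_{\{t\le S\}},$$
where
$$\kappa=\tau\lambda\Delta,\qquad S=\inf\{t\ge t_2:\partial Y\le0\}\wedge t_3.$$
By (14), $\kappa\prec\epsilon^{p+1}$. The process $X$ is the true chain. Since $N\lambda\Delta^2=D/2$, (17) bounds the entropy of $\tilde X$ by $C\delta$. Its path law on $[0,t_3]$ is therefore within $C\sqrt\delta$ of the stationary path law.

Define $\tilde\rho,\tilde v,\tilde\xi,\tilde M$ from the path of $\tilde X$ by the formulas of Section 3, using $\tilde m$ rather than $\tilde\iota$. The estimates of Sections 3 and 4 are properties of a path. Outside an event of probability $C\sqrt\delta+o(1)$, they thus hold for both copies. We work outside that event, and discard further events of probability $o(1)$ as needed.

By Propositions 6 and 10 and (11), the quantities $Y,m,v_j$ of both copies are within $O_\prec(\Delta)$ of $x_*$ on $[t_2,t_3]$. Hence $\partial\iota\prec\epsilon^2$ there. By (C1), comparison and Lemma 4,
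$$n\prec\epsilon^2\qquad\text{on }[t_2+2\Lambda,t_3].\tag{19}$$

**Step 3: the slow variables meet.** Before $S$, the control changes the drift of $\tilde Y$ by
$$-\frac{\kappa\theta}{\tau N}\sum_j\frac{c_j(\tilde m)g_j'(\tilde m)+c_j'(\tilde m)(g_j(\tilde m)-\tilde\omega_j)}{c_j(x_*)}+O_\prec(\kappa^2)=-(1+o(1))\lambda\Delta.$$
Here we used (4), the bound on $\tilde{\mathcal R}$, and $\Gamma_N'(x_*)\to1$. Together with (15), this gives, in slow time and up to $S$,
$$d(\partial Z)=(-\partial Z-1+o(1))\,ds+d(\text{martingale}).$$
The bracket of this martingale is $\prec\lambda$ over $[t_2,t_2+2\Lambda]$. By (19) and (C2), it is $\prec\epsilon^2$ over the rest of $[t_2,t_3]$. So the martingale is uniformly $o(1)$. Writing $z_0$ for the value of $\partial Z$ at time $t_2$, we get
$$\partial Y(t)/\Delta=(1+z_0)e^{-\lambda(t-t_2)}-1+o(1),\qquad t_2\le t\le S.$$
On $\mathcal A$, it follows that
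$$\delta/2\le\lambda(S-t_2)\le4\delta,\qquad\partial Y(S)\prec1/N.\tag{20}$$
The last bound holds because $\partial Y$ changes sign at $S$ by a single jump.

**Step 4: the other directions are close at time $S$.** The process $\tilde M^\omega$ differs from the martingale part of $\tilde\omega$ by a drift $O_\prec(\kappa)$. By (19) and (C2), $\partial M^\omega$ and $\partial M^\sigma$ therefore have $\operatorname{inc}\prec\epsilon^{p+1}$ on $[t_2+2\Lambda,t_3]$.

Subtracting the first equation of (8) for the two copies gives
$$d(\partial\xi)=-c(m+\mathbf h)\,\partial\xi\,dt-\bigl(c(\tilde m+\mathbf h)-c(m+\mathbf h)\bigr)\tilde\xi\,dt+d(\partial M^\omega).$$
By (4) and (9), the middle term has norm $\prec\Delta\epsilon^p\prec\epsilon^{p+1}$. Apply Lemma 4 to this equation, and then to the difference of the second equations in (8). We obtain
$$\|\partial\xi\|+|\partial m-\partial v_0|\prec\epsilon^{p+1}\qquad\text{on }[t_2+4\Lambda,t_3].\tag{21}$$

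Now expand (6) and (7) at $x_*$, using $\Delta^2\prec\epsilon^{p+1}$. On the same interval,
$$\begin{aligned}\partial\dot v_j&=c_j(x_*)(\partial v_0-\partial v_j)+O_\prec(\epsilon^{p+1})\qquad(j\ge1),\\ \partial v_0+a^{-1}\partial\dot v_0&=\frac\theta N\sum_jg_j'(x_*)\,\partial v_j+O_\prec(\epsilon^{p+1}).\end{aligned}$$
The weights in the last sum are positive, with total $\Gamma_N'(x_*)=1+O_\prec(\epsilon^{p-1})$. Normalizing them costs $O_\prec(\epsilon^{p-1}\Delta)=O_\prec(\epsilon^{p+1})$. So Lemma 5 applies to $(\partial v_j)$ with $\eta\prec\epsilon^{p+1}$. With (21), it gives
$$\|\partial\omega-g'(x_*+\mathbf h)\,\partial m\|\prec\epsilon^{p+1}\qquad\text{on }[t_2+5\Lambda,t_3].\tag{22}$$
Substituting in (10),
$$\partial Y=(1+o(1))\,\partial m+O_\prec(\epsilon^{p+1}).$$

On $\mathcal A$, (20) shows that $S$ lies in the interval of (22), and hence that $\partial m(S)\prec\epsilon^{p+1}$. By (19) and (22), condition (18) holds at time $S$.

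**Step 5: conclusion.** After $S$, each copy evolves as the true chain. When (20) holds, $t_3-S\ge\delta/\lambda\ge2\Lambda$. Condition at time $S$ and apply Lemma 11, using that total variation distance does not increase under $P_t$. This gives
$$\|\mathrm{Law}\,X(t_3)-\mathrm{Law}\,\tilde X(t_3)\|_{\rm TV}\le\Theta(e^{-u}+2\delta)+C\sqrt\delta+o(1).$$
By Step 2, the law of $\tilde X(t_3)$ is within $C\sqrt\delta$ of $\pi_N$. Hence
$$\limsup_Nd_N\Bigl(\frac{T_N+u+5\delta}\lambda\Bigr)\le\Theta(e^{-u}+2\delta)+2C\sqrt\delta,$$
with $C$ independent of $u$ and $\delta$. Replace $u$ by $u-5\delta$ and let $\delta\downarrow0$. Together with §5.1, this proves the profile.

The formula for $t_{\rm mix}$ follows from $T_N\sim\frac{p-1}{4p}\log N$, from $\lambda=pb^{1/p}|\zeta|^{(p-1)/p}/\tau$, and from $\sqrt N\zeta\Rightarrow\mathscr H$. ∎
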